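\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\ve{\varepsilon}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cM{{\mathcal M}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Boundary profiles and Dancer's solutions]{Boundary profiles and the periodicity of Dancer's solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of the planar Neumann problem $\ve^2\Delta u-u+u^p=0$ that concentrate on the boundary are modelled on the positive solutions of
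\[
\Delta u-u+u^p=0\quad\mbox{in }\R^2
\]
that decay in one direction. For all sufficiently large $p$ we show that each of these is the ground state, the line soliton, or one of Dancer's periodic solutions, and that it is determined up to translation by its Hamiltonian. For every $p>1$ we reach the same conclusion provided that Dancer's branch can be parametrized by its period. As a consequence, a single profile governs the concentration along each component of the boundary.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{sec1}
\subsection{Introduction and main results}
Let $\Omega\subset\R^2$ be smooth and bounded and let $p>1$. The problem
\begin{equation}\label{neu}
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\mbox{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\quad\mbox{on }\partial\Omega
\end{equation}
has many solutions that concentrate on $\partial\Omega$ as $\ve\to0$. Ni and Takagi \cite{nt1,nt2} found boundary spikes, and Malchiodi and Montenegro \cite{mm} found layers covering the whole boundary. Ao, Chan and Wei \cite{acw} constructed chains of spikes that fill a segment of the boundary. These are existence results, and they leave the converse question open:

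\medskip
{\em Which shapes can a solution concentrating on the boundary have?}
\medskip

After rescaling at a boundary point and reflecting, this becomes a question about the set $\cS$ of solutions of
\begin{equation}\label{eq}
\Delta u-u+u^p=0,\quad u>0\quad\mbox{in }\R^2,\qquad \lim_{|y|\to\infty}\,\sup_{x\in\R}u(x,y)=0 .
\end{equation}
Write $f(u)=u^p-u$ and $F(u)=\frac{u^{p+1}}{p+1}-\frac{u^2}2$. For $u\in\cS$ the {\em Hamiltonian}
\[
\cH(u)=\int_\R\Big(\frac12u_y^2-\frac12u_x^2-F(u)\Big)dy
\]
does not depend on $x$; see \cite{gui,gmx}.

Three kinds of solutions are known. The radial ground state $w$ has $\cH=0$. The line soliton $w_0(y)$, which is the even solution independent of $x$, has $\cH=\cH_*:=\int w_0'^2$. The third kind was found by Dancer \cite{d}. We call $U\in\cS$ a {\em Dancer solution of half-period $L$} if it is even in $x$ and in $y$, is $2L$-periodic in $x$, and satisfies
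\[
U_x<0\quad\mbox{for }0<x<L,\qquad U_y<0\quad\mbox{for }y>0 .
\]
Such solutions bifurcate from $w_0$ at
\[
L_*=\frac{\pi}{k_*},\qquad k_*^2=\frac{(p-1)(p+3)}4 .
\]
They play the part of Delaunay's surfaces in the construction of entire solutions with several ends \cite{ma,dkpw}.

Korevaar, Kusner and Solomon \cite{kks} proved that a properly embedded surface of constant mean curvature contained in a solid cylinder is a sphere, a cylinder or a Delaunay surface. The analogous statement for \eqref{eq} is that $\cS$ contains nothing but the three kinds above. Gui, Malchiodi and Xu \cite{gmx} proved symmetry in $y$ when $\cH\ne0$. Unlike in the geometric problem, this does not reduce the equation to an ODE, and for other nonlinearities in higher dimensions there are quasiperiodic solutions \cite{pv}. Very recently Wei and Yang \cite{wy} obtained the classification for the exponent $p=3$. Jin, Liao and Xiong \cite{jlx} solved a related problem for the boundary Yamabe equation.

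For a Dancer solution $U$ put $\Sigma=(0,L)\times\R$ and
\[
\cQ(\psi)=\int_\Sigma|\nabla\psi|^2-f'(U)\psi^2,\qquad\psi\in H^1(\Sigma).
\]
We say that $U$ has {\em index one} if $\cQ$ has exactly one negative eigenvalue. We call $U$ {\em nondegenerate} if the kernel of $\cQ$ is spanned by $U_y$. Our first result is the following.

\begin{theorem}\label{teo1}
There is $p_0$ such that the following holds for all $p\ge p_0$.
\begin{itemize}
\item[(i)] For each $L>L_*$ there is exactly one Dancer solution $U_L$ of half-period $L$. It has index one and is nondegenerate. The function $L\mapsto\cH(U_L)$ has negative derivative and maps $(L_*,\infty)$ onto $(0,\cH_*)$.
\item[(ii)] Every $u\in\cS$ is a translate of $w$, of $w_0$, or of some $U_L$.
\end{itemize}
\end{theorem}

The size of $p$ is used only to show that Dancer's branch does not fold. More precisely, it gives the following property.

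\medskip
\noindent$(B)$\quad {\em There are Dancer solutions $U_L$ of half-period $L$, $L_*<L<\infty$, which depend continuously on $L$ in $C_{loc}(\R^2)$ and tend to $w_0$ as $L\downarrow L_*$.}
\medskip

\begin{theorem}\label{teo2}
Let $p>1$ be any exponent for which $(B)$ holds. Then each $U_L$ has index one, $\cH(U_L)$ decreases strictly from $\cH_*$ to $0$, and every $u\in\cS$ is a translate of $w$, of $w_0$, or of some $U_L$.
\end{theorem}

\begin{remark}\label{rem1}
Property $(B)$ holds whenever, for each $L>L_*$, the Sobolev quotient of $\Sigma$ has only one monotone minimizer up to a constant factor (see Section \ref{sec6}). So for every $p>1$, uniqueness of least energy solutions in strips implies the periodicity of all solutions other than $w$.
\end{remark}

\begin{remark}
We do not prove $(B)$ for $1<p<p_0$, and $p_0$ is not explicit, so the classification for all $p>1$ remains conditional. For $p=3$, Wei and Yang \cite[Proposition 2.5]{wy} take $(B)$ from Allain and Beaulieu \cite[Theorem 1.2(iv)]{ab}. We have not been able to check that statement and we do not use it. For every exponent for which it is available, Theorem \ref{teo2} gives the full classification.
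\end{remark}

We return to \eqref{neu}. A sequence of solutions $u_\ve$, $\ve\to0$, {\em concentrates on the boundary} if
\[
\lim_{R\to\infty}\ \limsup_{\ve\to0}\ \sup\{u_\ve(z):\dist(z,\partial\Omega)\ge R\ve\}=0 .
\]
Let $\gamma(s)$ parametrize a component $\Gamma$ of $\partial\Omega$ by arc length, with inner normal $n(s)$. A {\em profile} on $\Gamma$ is a locally uniform limit, along a subsequence and for some choice of $s_\ve$, of
\[
(x,y)\mapsto u_\ve\big(\gamma(s_\ve+\ve x)+\ve|y|\,n(s_\ve+\ve x)\big).
\]

\begin{theorem}\label{teo3}
Assume $p\ge p_0$, or more generally $(B)$. Let $u_\ve$ concentrate on the boundary. After passing to a subsequence, exactly one of the following holds on each component $\Gamma$.
\begin{itemize}
\item[(a)] Every profile is $w_0$.
\item[(b)] There is one $L>L_*$ such that every profile is a translate of $U_L$.
\item[(c)] Every profile is $0$ or a translate of $w$.
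\end{itemize}
\end{theorem}

In cases (a) and (b), $u_\ve$ is bounded below on all of $\Gamma$. Hence concentration on a proper segment of $\Gamma$ is possible only through spikes whose mutual distances are much larger than $\ve$. This is the regime of \cite{acw}.

\subsection{Description of the method}
The translates of the $U_L$ and of $w_0$ form a family with three parameters. Given $u\in\cS$ and a point, we choose a member of the family with the same value and gradient as $u$ at that point, as in the work of G\'alvez and Mira \cite{gm}. We then compare the values of
\begin{equation}\label{R}
R[u](x,y)=\int_y^\infty u_xu_y\,(x,t)\,dt
\end{equation}
for the two solutions. The difference obeys a maximum principle and vanishes at infinity.

This scheme is due to Wei and Yang \cite{wy}, as are the gradient bound by the ground state (Proposition \ref{ground}) and the use of nodal domains to justify the choice of the comparison solution. They control the linearized equation by a spectral estimate that relies on the cubic nonlinearity. Our first point is that no such estimate is needed. The required properties of the linearized equation follow from index one alone (Section \ref{sec3}), and index one propagates along any branch that is a graph over $L$ (Lemma \ref{prop1}).

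Our second point is the proof of $(B)$ for large $p$. The limit problem is Liouville's equation on a cylinder. It has a whole curve of solutions with the same period, all of them degenerate, so the question is decided at order $1/p$. We isolate that order by an identity of Kazdan--Warner type, which produces an explicit function on the curve. This function turns out to be strictly monotone. For very concentrated solutions we use instead a local Pohozaev identity, in the spirit of \cite{dgip}.

\subsection{Organization of the paper}
Section \ref{sec2} collects preliminary facts. Section \ref{sec3} treats the linearized problem, and Section \ref{sec4} proves Theorem \ref{teo2}. Section \ref{sec5} proves nondegeneracy for large $p$. Theorems \ref{teo1} and \ref{teo3} are deduced in Section \ref{sec6}. The gradient bound is proved in the appendix.

\section{Technical analysis}\label{sec2}
We write $z=(x,y)$ and $ju=(u,\nabla u)$. A {\em Jacobi field} of $u$ is a solution of $\Delta\psi+f'(u)\psi=0$. Positive solutions and their Jacobi fields are real analytic. We use the following known results.

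\begin{itemize}
\item[(K1)] Positive solutions of $\Delta u+f(u)=0$ in $\R^2$ are bounded by a constant depending only on $p$ \cite{pqs}. By Harnack's inequality, $|\nabla u|+|D^2u|\le Cu$.
\item[(K2)] A positive solution that tends to $0$ at infinity is a translate of $w$ \cite{gnn,k}. The operator $-\Delta-f'(w)$ has one negative eigenvalue, and its kernel is spanned by $w_x,w_y$; see \cite{k,nt2}.
\item[(K3)] If $L\le L_*$, every $2L$-periodic element of $\cS$ is independent of $x$. This is the case $\R\times\mathbb S^1$ of \cite[Corollary 1.3]{del}.
\end{itemize}

By comparison with exponentials, every $u\in\cS$ satisfies $u\le Ce^{-\mu|y|}$ for each $\mu<1$. Here $C$ depends only on $p$, $\mu$ and the rate of convergence in \eqref{eq}. The equation gives
\begin{equation}\label{stress}
\begin{aligned}
\partial_x\big(\tfrac12u_y^2-\tfrac12u_x^2-F(u)\big)&=\partial_y(u_xu_y),\\
\partial_x(u_xu_y)&=\partial_y\big(\tfrac12u_x^2-\tfrac12u_y^2-F(u)\big).
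\end{aligned}
\end{equation}
So $\cH(u)$ and $\int u_xu_y\,dy$ are independent of $x$. The second quantity is the derivative of the bounded function $-\int y(\frac12u_y^2-\frac12u_x^2-F(u))\,dy$, and is therefore zero. Hence the function \eqref{R} satisfies
\begin{equation}\label{dR}
\nabla R[u]=\big(F(u)+\tfrac12u_y^2-\tfrac12u_x^2,\,-u_xu_y\big),\qquad |R[u]|\le Ce^{-|y|}.
\end{equation}

The next proposition is \cite[Theorem 3.1]{wy} when $p=3$. Its proof for all $p$ is in the appendix. Let
\[
\mathcal O=\{(a,\xi)\in\R\times\R^2:\ 0<a<w(0),\ |\xi|<|w'(w^{-1}(a))|\}.
\]

\begin{proposition}\label{ground}
If $u$ is a positive solution of $\Delta u+f(u)=0$ in $\R^2$ and is not a translate of $w$, then $ju(z)\in\mathcal O$ for all $z$.
\end{proposition}

Let $U$ be a Dancer solution. The Jacobi fields $U_x$ and $U_y$ have one sign in $\Sigma$ and in $\{y>0\}$ respectively, so they are principal eigenfunctions there. This gives:
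\begin{itemize}
\item[(N1)] $\cQ\ge0$ on $H^1_0(\Sigma)$, with equality only for multiples of $U_x$. Also $\cQ\ge0$ on functions that vanish for $y\le0$, with equality only for multiples of $U_y1_{\{y>0\}}$.
\end{itemize}
Since $\cQ(U)<0$, the solution $U$ has index one exactly when the second eigenvalue of $\cQ$ on functions even in $y$ is nonnegative.

Denote by $S_0$ and $S_L$ the sides $x=0$ and $x=L$ of $\Sigma$. By Hopf's lemma, $U_{xx}<0$ on $S_0$, $U_{xx}>0$ on $S_L$, and $U_{yy}<0$ on the axis $y=0$. The function $P=\frac12|\nabla U|^2+F(U)$ satisfies $P_y=U_xU_{xy}-U_yU_{xx}$ and vanishes at $|y|=\infty$. Therefore
\begin{equation}\label{P}
P>0\ \mbox{ on }S_0,\qquad P<0\ \mbox{ on }S_L.
\end{equation}
In particular $U(0,0)^{p-1}>\frac{p+1}2$.

The function $\phi_1=w_0^{(p+1)/2}$ is the principal eigenfunction of $-\partial_y^2-f'(w_0)$, with eigenvalue $-k_*^2$.

\begin{lemma}\label{comp}
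Fix $p$ and let $U_j$ be Dancer solutions of half-periods $L_j$.
\begin{itemize}
\item[(a)] $U_j(z)\to0$ as $|z|\to\infty$ with $|x|\le L_j$, uniformly in $j$.
\item[(b)] If $L_j\to\infty$, then $U_j\to w$ locally uniformly, and $U_j$ has index one for large $j$.
\item[(c)] If $L_j\to L<\infty$, a subsequence converges to a Dancer solution when $L>L_*$, and to $w_0$ when $L=L_*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $U_j(x_j,y_j)\ge c>0$ along a subsequence, with $0\le x_j\le L_j$, $y_j\ge0$ and $x_j+y_j\to\infty$. Then also $U_j(x_j/2,y_j)\ge c$. The translates centred at $(x_j/2,y_j)$ subconverge to a bounded positive solution $u$, which is stable in $\R^2$ by (N1). Testing with $u\chi$ gives $(p-1)\int u^{p+1}\chi^2\le\int u^2|\nabla\chi|^2$. This fails for logarithmic cut-off functions $\chi$.

(b) The convergence follows from (a) and (K2). By (a), eigenfunctions with nonpositive eigenvalue decay exponentially in $|z|$, uniformly in $j$. Two of them that are even in $y$ would converge to two independent eigenfunctions for $w$, even in $x$ and $y$, with nonpositive eigenvalues. This contradicts (K2).

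(c) By (a) and the strong maximum principle, a limit is a Dancer solution or $w_0$. In the second case the principal Dirichlet eigenvalue $0$ passes to the limit, so $(\pi/L)^2=k_*^2$. Now use (K3).
\end{proof}

To vary the period we work in the variable $\tilde x=\pi x/L\in\R/2\pi\mathbb Z$, with functions even in $y$. Fix $\eta$ with $0<\eta<p-1$ and $1+\eta<\sqrt{1+\pi^2/L^2}$, and set
\[
Y=\{g:(\cosh y)^{1+\eta}g\in C^{0,1/2}\},\qquad
X=\R w_0\oplus\{g:(\cosh y)^{1+\eta}g\in C^{2,1/2}\}.
\]
Fourier expansion in $\tilde x$ and Schauder estimates show that $1-\Delta:X\to Y$ is an isomorphism. On the open set $\{\inf u/w_0>0\}$ of $X$, the map $u\mapsto u^p\in Y$ is smooth and has compact derivative. Dancer solutions lie in this open set. By Lemma \ref{comp}(a), the convergence in Lemma \ref{comp}(c) takes place in $X$.

At $(w_0,L_*)$ the kernel of the linearized equation in $X$ is spanned by $\phi_1\cos\tilde x$ and $\phi_1\sin\tilde x$. The corresponding eigenvalue $(\pi/L)^2-k_*^2$ crosses zero transversally. The Lyapunov--Schmidt reduction with $O(2)$ symmetry therefore gives a smooth family of solutions
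\begin{equation}\label{bif}
U^a=w_0+\phi_1\,{\rm Re}(\bar a\,e^{i\tilde x})+O(|a|^2),\qquad a\in\mathbb C\mbox{ small},
\end{equation}
whose half-period is a smooth function of $|a|^2$. This family contains all the nearby $x$-dependent solutions, and translations in $x$ act on it by rotating $a$.

\section{The linearized problem}\label{sec3}
In this section $p>1$ is arbitrary and $U$ is a Dancer solution of index one.

A {\em nodal domain} of an exponentially decaying Jacobi field $\psi$ is a component $D$ of $\{\psi\ne0\}$ in $\overline\Sigma$. We have $\cQ(\psi1_D)=\int_{D\cap\partial\Sigma}\psi\,\partial_\nu\psi$, and different nodal domains give $\cQ$-orthogonal functions. By (N1), every nodal domain meets a side, unless $\psi$ is a multiple of $U_x$. Index one is used through the following two facts. Nodal arguments of this type go back to Lin \cite{lin}.
\begin{itemize}
\item[(N2)] If $\cQ\le0$ on a two-dimensional space, that space contains a nonzero element of $\ker\cQ$.
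\item[(N3)] If $\psi$ has at least three nodal domains, at most one of them has $\cQ(\psi1_D)\le0$.
\end{itemize}
For (N2), take an element orthogonal to the first eigenfunction. For (N3), note that (N2) would otherwise give an element of the kernel that vanishes on an open set.

\subsection{Variation of the Hamiltonian}
Linearize the equation with respect to $(u,L)\in X\times\R$, among functions even in $x$, and return to the variable $x$. An element of the kernel becomes a pair $(\phi,\ell)$. Here $\ell$ is the variation of $L$, and $\phi$ is a Jacobi field that is even in $x$ and in $y$, with $\phi+\ell U_x$ even about $x=L$. Thus
\begin{equation}\label{Qphi}
\cQ(\phi,\zeta)=-\ell\int_{S_L}U_{xx}\zeta\quad\mbox{for all }\zeta\in H^1(\Sigma).
\end{equation}
The corresponding variation of $\cH$ is
\[
I=\int_{S_0}U_{xx}\phi=\int_{S_L}U_{xx}\phi .
\]

\begin{lemma}\label{dH}
If $(\phi,\ell)\ne0$, then $I\ne0$ and $\ell I\le0$.
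\end{lemma}

\begin{proof}
Let $\ell\ne0$. By \eqref{Qphi}, $\cQ(\phi)=-\ell I$ and $\cQ(\phi,U_x)=0$, and we also have $\cQ(U_x)=0$. If $\ell I\ge0$, then by (N2) a nontrivial combination of $\phi$ and $U_x$ satisfies the Neumann condition. The condition on $S_0$ removes $U_x$, and the condition on $S_L$ then gives $\ell=0$. So $\ell I<0$.

Let $\ell=0$ and suppose $I=0$. By uniqueness for the Cauchy problem, $\phi$ does not vanish identically on a side. So it takes both signs on each side. Applying (N2) to even extensions, we see that $\phi$ has just two nodal domains in $\overline\Sigma\cap\{y\ge0\}$. Each of them contains an arc from $S_0$ to $S_L$. The lower arc separates the other domain from the axis, and this contradicts (N1).
\end{proof}

The linearization is Fredholm of index one. By Lemma \ref{dH} its kernel has dimension one, so it is onto. We obtain:

\begin{proposition}\label{curve}
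The solutions near $(U,L)$ that are even in $x$ and $y$ form a smooth curve parametrized by $\cH$. They are Dancer solutions. At $U$ we have $dL/d\cH\le0$, with strict inequality exactly when $U$ is nondegenerate.
\end{proposition}

The nearby solutions are monotone because the simple principal eigenvalues in (N1) persist under perturbation. From now on we normalize
\[
\phi=-\partial_{\cH}U,\qquad \ell=-dL/d\cH\ge0,\qquad I=-1,\qquad
\cJ(U)={\rm span}\{\phi,U_x,U_y\}.
\]
The space $\cJ(U)$ is invariant under the reflections that preserve $U$. The definition of $X$ shows that, uniformly in $\overline\Sigma$ as $|y|\to\infty$,
\begin{equation}\label{asym}
U_x/U_y\to0,\qquad \phi/|U_y|\to\rho_\infty\quad\mbox{for some }\rho_\infty\in\R .
\end{equation}

\subsection{Zeros of Jacobi fields}
A {\em double zero} of $\psi$ is a point where $j\psi=0$. Near a double zero, $\psi$ is asymptotic to a harmonic polynomial of degree at least two, and its nodal set cuts a neighbourhood into sectors of alternating sign.

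\begin{lemma}\label{sides}
For every $b$, the function $\phi+bU_y$ has no double zero on $S_0$, and $\phi+\ell U_x+bU_y$ has no double zero on $S_L$. For $y>0$ the ratio $\phi/|U_y|$ decreases strictly from $+\infty$ to $\rho_\infty$ along $S_0$, and increases strictly from $-\infty$ to $\rho_\infty$ along $S_L$.
\end{lemma}

\begin{proof}
Let $\psi=\phi+bU_y$. We have $\partial_\nu\psi=0$ on $S_0$ and $\partial_\nu\psi\le0$ on $S_L$. So $\cQ(\psi1_D)\le0$ if $D$ is a positive nodal domain, and also if $D$ does not meet $S_L$. Since $\int_{S_0}U_{xx}\psi=\int_{S_L}U_{xx}\psi=-1$, the function $\psi$ is positive somewhere on $S_0$ and negative somewhere on $S_L$. The function $-(\phi+\ell U_x+bU_y)$ has the same properties with the two sides exchanged, so each argument below applies to both sides.

Suppose $z_0\in S_0$ is a double zero. As $\psi$ is even in $x$, there are three consecutive sectors at $z_0$ inside $\overline\Sigma$. If the first and the third belonged to one nodal domain, a Jordan curve through $z_0$ would keep the domain of the middle sector away from both sides. So the sectors lie in three different domains $D_1,D_2,D_3$. By (N3), $D_2$ is the only positive domain, and $D_1$ and $D_3$ both meet $S_L$. Arcs from $z_0$ to $S_L$ in $D_1$ and $D_3$ then separate $D_2$ from $S_0$. Hence $\psi\le0$ on $S_0$, a contradiction.

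It follows that $\phi U_{yy}-\phi_yU_y\ne0$ on both sides. So $\phi\neq0$ at $(0,0)$ and at $(L,0)$, and the ratio $\phi/|U_y|$ is strictly monotone on both half-lines.

Suppose $\phi(0,0)<0$. The ratio on $S_0$ then increases from $-\infty$ and is positive somewhere, so $\rho_\infty>0$. The ratio on $S_L$ is negative somewhere, so it increases too, and $\phi(L,0)<0$. By \eqref{asym}, $\phi>0$ for large $|y|$. By (N3) the two ends of the strip belong to the same positive domain. An arc in this domain from $(0,y_1)$ to $(0,-y_1)$ separates $(0,0)$ from $S_L$. So the domain of $(0,0)$ does not meet $S_L$, and the domain of $(L,0)$ is a third one. This contradicts (N3). Thus $\phi(0,0)>0$, and in the same way $\phi(L,0)<0$.
\end{proof}

\begin{proposition}\label{jet}
No nonzero element of $\cJ(U)$ has a double zero.
\end{proposition}

\begin{proof}
It is enough to consider points of $\overline\Sigma$. The function $U_x$ has no double zero, and neither has $U_y$. So let $\psi=c\phi+aU_x+bU_y$, where either $c=1$, or $c=0$ and $b\ne0$. At a double zero on $S_0$ the condition $\psi_x=0$ forces $a=0$, and on $S_L$ it forces $a=c\ell$. Lemma \ref{sides} excludes both.

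We claim that the set $\{\psi>0\}\cap\overline\Sigma$ is connected. Each of its components meets a side. If $c=0$, its trace on the sides consists of two half-lines, and these are joined at large $|y|$ by \eqref{asym}. If $c=1$, its trace on $S_0$ is an interval containing $(0,0)$, by Lemma \ref{sides}. Suppose $\psi(L,y_1)>0$, say with $y_1>0$. Then $b<\rho_\infty$. So $\psi$ is positive on $\{L\}\times[y_1,\infty)$, on $\{0\}\times[0,\infty)$, and across the strip for large $y$. This proves the claim.

At an interior double zero, two positive sectors could therefore be joined to form a Jordan curve in $\Sigma$ enclosing a negative nodal domain. This contradicts (N1).
\end{proof}

\subsection{Variation of $R$}
The derivative of $R$ at $U$ in the direction $\psi$ is
\[
\dot R[\psi]=\omega[\psi]-U_x\psi,\qquad \omega[\psi]=\int_y^\infty(U_y\psi_x-U_{xy}\psi)\,dt .
\]
Since $\psi$ and $U_y$ solve the same equation,
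\begin{equation}\label{domega}
\nabla\omega[\psi]=(U_y\psi_y-U_{yy}\psi,\ U_{xy}\psi-U_y\psi_x),\qquad \omega[U_y]=0,\qquad\omega[U_x]=P .
\end{equation}

\begin{proposition}\label{rank}
For every $z$ there is $\psi\in\cJ(U)$ with $\psi(z)=0$ and $\dot R[\psi](z)\ne0$.
\end{proposition}

\begin{proof}
By symmetry we may take $0\le x\le L$ and $y\ge0$. We have to find $\psi$ with $\psi(z)=0$ and $\omega[\psi](z)\ne0$. On the sides, $\psi=U_x$ works by \eqref{P}.

By Proposition \ref{jet}, $\phi U_{xx}-\phi_xU_x\ne0$ on the axis, so $\phi/U_x$ is strictly monotone on $(0,L)\times\{0\}$. Hence for each $a$ the function $\phi+aU_x$ has exactly one zero $x_a$ on this segment. It is positive before $x_a$ and negative after it. On the axis $\omega[\psi]_x=-U_{yy}\psi$, so $\omega[\phi+aU_x]$ increases on $[0,x_a]$ and decreases on $[x_a,L]$.

Let $\omega=\omega[\phi]$. We have $\omega=0$ on $S_0$ and $\omega=-\ell P\ge0$ on $S_L$. Taking $a=0$ we find $\omega>0$ on $(0,L)\times\{0\}$. By \eqref{domega}, $\Div(U_y^{-2}\nabla\omega)=0$ for $y>0$, and $\omega\to0$ as $y\to\infty$. So $\omega>0$ for $0<x<L$ and $y\ge0$. If $z$ is such a point and $y>0$, we take $\psi=\phi+bU_y$ with $\psi(z)=0$.

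Finally let $z=(x,0)$ with $0<x<L$, and take $\psi=\phi+aU_x$ with $x_a=x$. By \eqref{P}, $P$ vanishes at some point $z_1$ of the open segment. Then $\omega[\psi](z)\ge\omega[\psi](z_1)=\omega(z_1)>0$.
\end{proof}

Both propositions also hold for $w_0$, with
\[
\cJ(w_0)={\rm span}\{\phi_1\cos k_*x,\ \phi_1\sin k_*x,\ w_0'\}.
\]
For the first, note that $\phi_1w_0''-\phi_1'w_0'=-\frac{p-1}2w_0\phi_1\ne0$. For the second, at $z=(x_0,y_0)$ take $\psi=\phi_1\sin k_*(x-x_0)$. Then $\dot R[\psi](z)=-\frac{2k_*}{p+3}w_0(y_0)^{(p+3)/2}$.

\section{Comparison with Dancer's family}\label{sec4}
In this section we assume $(B)$ and prove Theorem \ref{teo2}.

\begin{lemma}\label{prop1}
Every $U_L$ has index one, and $\cH(U_L)$ decreases strictly from $\cH_*$ to $0$.
\end{lemma}

\begin{proof}
Suppose $U_{L_1}$ has index one. For $L$ near $L_1$, the solution $U_L$ lies on the curve of Proposition \ref{curve}, on which $\cH$ determines $L$. So $L\mapsto\cH(U_L)$ is continuous and injective near $L_1$, hence strictly monotone. In particular the $U_L$ fill a neighbourhood of $U_{L_1}$ in the curve.

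By Lemma \ref{comp}(b), the number
\[
L_1=\inf\{L>L_*:\ U_{L'}\mbox{ has index one for all }L'\ge L\}
\]
is finite. Suppose $L_1>L_*$. Let $\lambda(L)$ be the second eigenvalue of $\cQ$ on functions even in $y$. By continuity $\lambda(L_1)=0$, so $U_{L_1}$ has index one. By Lemma \ref{dH} this eigenvalue is simple, with eigenfunction $\phi$.

For $L>L_1$, Proposition \ref{curve} shows that $\cH(U_L)$ is decreasing. So it is decreasing in a full neighbourhood of $L_1$, and $\ell=-dL/d\cH\ge0$ there. Let $e_L$ be the eigenfunction for $\lambda(L)$, chosen continuously with $e_{L_1}=\phi$. Let $\phi_L=-\partial_\cH U$ at $U_L$. By \eqref{Qphi},
\[
\lambda(L)\int_\Sigma e_L\phi_L=-\ell\int_{S_L}(U_L)_{xx}\,e_L .
\]
The integral on the left is positive and the one on the right is close to $-1$. So $\lambda(L)\ge0$ near $L_1$, which contradicts the definition of $L_1$.

Thus all $U_L$ have index one, and $\cH(U_L)$ is strictly decreasing. The limits follow from $(B)$ and Lemma \ref{comp}.
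\end{proof}

Let $\cM$ be the set of all translates of $w_0$ and of the $U_L$. Each $V\in\cM$ lies in a smooth three-parameter subfamily of $\cM$ that is locally invariant under translations and has tangent space $\cJ(V)$. For a Dancer solution the parameters are $\cH$ and the two translations. For $w_0$ they are the translation in $y$ and the number $a$ in \eqref{bif}. Indeed, for $L$ close to $L_*$ we have $U_L=U^{a(L)}$, where $a(L)\ne0$ is continuous and tends to $0$. So $U^a\in\cM$ for all small $a$.

By Proposition \ref{jet}, the value $(a,\xi)=jV'(0)$ is a local coordinate for the members $V'$ of this subfamily. Define smooth functions of $(a,\xi)$ near $jV(0)$ by
\[
\mathbf M(a,\xi)=D^2V'(0),\qquad \Phi(a,\xi)=R[V'](0).
\]
By Proposition \ref{rank}, $\Phi_\xi\ne0$ near $jV(0)$.

\begin{lemma}\label{local}
Let $v\in\cS$ and $V\in\cM$ satisfy $jv(0)=jV(0)$. If $S=R[v]-\Phi(jv)$ has a local extremum at $0$, then $v=V$.
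\end{lemma}

\begin{proof}
By translation invariance, $D^2V'=\mathbf M(jV')$ and $R[V']=\Phi(jV')$ near $0$, for each member $V'$ of the subfamily. By \eqref{dR}, $\nabla R[u]=\mathbf r(ju)$ for a fixed function $\mathbf r$. Differentiating the two identities and using the equation, we get
\[
\begin{gathered}
\mathbf r=\Phi_a\,\xi+\mathbf M\Phi_\xi,\qquad {\rm tr}\,\mathbf M=-f(a),\\
\sum_j\partial_a\mathbf M_{ij}\,\xi_j+\sum_{j,l}\partial_{\xi_l}\mathbf M_{ij}\,\mathbf M_{lj}=-f'(a)\xi_i .
\end{gathered}
\]
Put $E=D^2v-\mathbf M(jv)$. It is symmetric and trace free, and the identities above give
\[
\nabla S=-E\,\Phi_\xi(jv),\qquad \sum_j\partial_jE_{ij}=-\sum_{j,l}\partial_{\xi_l}\mathbf M_{ij}(jv)\,E_{lj}.
\]
Hence $|\Delta S|\le C|E|$. A symmetric trace free $2\times2$ matrix is a multiple of an isometry, so $|E|\le C|\nabla S|$. By the strong maximum principle $S$ is constant near $0$, and so $E=0$ there. Then $jv$ and $jV$ solve the same ODE along rays from the origin. Thus $v=V$ near $0$, and everywhere by analyticity.
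\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
By Lemma \ref{comp}, every sequence in $\cM$ has a subsequence converging locally to an element of $\cM$, to a translate of $w$, or to $0$. Along it $R[\,\cdot\,](0)$ converges to the value for the limit. This follows from dominated convergence if the vertical shifts are bounded, and from \eqref{dR} otherwise. In the same way, translates of a fixed $u\in\cS$ subconverge to an element of $\cS\cup\{0\}$, together with $R$.

The set $\{jV(0):V\in\cM\}$ is contained in $\mathcal O$ by Proposition \ref{ground}. It is open by Proposition \ref{jet}. It is closed in $\mathcal O$ by the compactness just described. So it equals $\mathcal O$.

Let $u\in\cS$ not be a translate of $w$. By Proposition \ref{ground}, for every $z$ there is $V\in\cM$ with $ju(z)=jV(0)$. Put
\[
s=\sup\big\{|R[u](z)-R[V](0)|:\ z\in\R^2,\ V\in\cM,\ ju(z)=jV(0)\big\}.
\]
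Suppose $s>0$, and take a maximizing sequence $(z_j,V_j)$. We may assume that $u(\cdot+z_j)\to v$ and $V_j\to V$. Then
\[
jv(0)=jV(0),\qquad |R[v](0)-R[V](0)|=s .
\]
In particular $v\ne V$, so neither is zero. If $V$ were a translate of $w$, Proposition \ref{ground} would show that $v$ is the same translate. So $V\in\cM$. The function $S$ of Lemma \ref{local} is, near $0$, the limit of $R[u](\cdot+z_j)-\Phi(ju(\cdot+z_j))$. Hence $|S|\le s$ near $0$, with equality at $0$. The lemma gives $v=V$, a contradiction.

Therefore $s=0$. Choose $V\in\cM$ with $jV(0)=ju(0)$. Then $S\equiv0$ near $0$, and Lemma \ref{local} gives $u=V$. The remaining statements are in Lemma \ref{prop1}.
\end{proof}

\section{Nondegeneracy for large exponents}\label{sec5}

\begin{proposition}\label{nondeg}
There is $p_0$ such that for $p\ge p_0$ every Dancer solution of index one is nondegenerate.
\end{proposition}

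Suppose not. Then along a sequence $p\to\infty$ there are Dancer solutions $U$ of index one and $2L$-periodic Jacobi fields $\phi$, even in $x$ and $y$ and decaying in $y$, with $\sup|\phi|=1$. We pass to subsequences without comment, and constants do not depend on $p$. Put
\[
\begin{gathered}
M=U(0),\qquad g=pU^{p-1},\qquad \delta=g(0)^{-1/2},\qquad T=p(1-U/M),\\
\rho=\min\{L,p^{-1/2}\},\qquad r=|z|,\qquad \cC=[-L,L]\times\R .
\end{gathered}
\]
By \eqref{P} and (K3), $\delta\le2/p$ and $\rho\ge1/p$. We have $\Delta T=(g-p)U/M$ and $\Delta\phi=(1-g)\phi$. Integration by parts gives
\begin{equation}\label{orth}
\int_\cC U^p=\int_\cC U,\qquad\int_\cC U^p\phi=0 .
\end{equation}

\subsection{Estimates near the maximum}

\begin{lemma}\label{est1}
We have $g\le C(p+(r+\delta)^{-2})$ in $\cC$, $\int_{B_\rho}g\le C$, and $|\nabla T|\le C/(r+\delta)$ in $B_{\rho/4}$.
\end{lemma}

\begin{proof}
Let $G$ be $\Sigma$ or $\{y>0\}$, so that $U$ is stable in $G$. We claim that $g\le C(p+\dist(\cdot,\partial G)^{-2})$ in $G$. Otherwise the doubling lemma \cite{pqs} gives points $\bar z$ with $g(\bar z)/p\to\infty$, such that $g\le4g(\bar z)$ on a ball in $G$ centred at $\bar z$ whose radius is much larger than $g(\bar z)^{-1/2}$. Rescale $p(U/U(\bar z)-1)$ by this length. The rescaled functions vanish at $0$, are bounded above, and have bounded Laplacian. They converge to a stable solution of $\Delta t+e^t=0$ in $\R^2$. Logarithmic cut-off functions show that there is no such solution. The first estimate follows from the claim, because $g(x,y)\le g(x/2,y)$ in $\cC$ and $g\le\delta^{-2}$.

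By the first estimate, $g$ has bounded integral over $B_\delta\cap B_\rho$ and over each dyadic annulus in $B_\rho$. If $\int_{B_\rho}g$ were unbounded, we could find two radial cut-off functions with disjoint supports in $B_\rho$, with bounded $H^1$ norms, and with $\cQ<0$. This contradicts index one.

Let $N$ be the logarithmic potential of $1_{B_\rho}\Delta T$. The first two estimates give $|\nabla N|\le C/(r+\delta)$. By monotonicity $z\cdot\nabla T\ge0$. So the harmonic function $z\cdot\nabla(T-N)$ is bounded below in $B_\rho$, and it vanishes at $0$. By Harnack's inequality it is bounded in $B_{\rho/2}$. Hence $|\nabla(T-N)|\le C/\rho$ in $B_{\rho/4}$.
\end{proof}

\begin{lemma}\label{est2}
Suppose $\delta/\rho\to0$. Then, in $C^1_{loc}$ and for some $c\in\R$,
\[
T(\delta z)\to2\log\Big(1+\frac{r^2}8\Big),\qquad \phi(\delta z)\to c\,\frac{8-r^2}{8+r^2}.
\]
Moreover $g\le C\delta(r+\delta)^{-3}$ in $B_{\rho/4}$ and $g\le C\delta\rho^{-3}$ in the rest of $\cC$. For $\delta\le r\le\rho/8$,
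\begin{equation}\label{neck}
\Big|\nabla T-a\frac z{r^2}\Big|+\Big|\nabla\phi+b\frac z{r^2}\Big|\le C\Big(\frac{\delta^{1/2}}{r^{3/2}}+\frac1\rho\Big),
\end{equation}
where $a=\frac1{2\pi}\int_{B_{\rho/4}}gU/M\to4$ and $b=\frac1{2\pi}\int_{B_{\rho/4}}g\phi$.
\end{lemma}

\begin{proof}
The limit of $T(\delta z)$ solves $\Delta T=e^{-T}$ with $\int e^{-T}<\infty$, and it attains its minimum value $0$ at the origin. By \cite{cl} it is the function stated. The limit of $\phi(\delta z)$ is a bounded solution of the linearized equation. It is therefore a first spherical harmonic in stereographic coordinates, and it is even in $x$ and $y$.

Let $\bar T$ be the mean of $T$ over circles. Since $\int e^{-T}=8\pi$ for the limit and $p\rho^2\le1$, we have $r\bar T'\ge7/2$ for $K\delta\le r\le\rho/4$, if $K$ is a large constant. By Lemma \ref{est1}, $T$ has bounded oscillation on circles. The inequality $g\le\delta^{-2}e^{-(1-1/p)T}$ now gives the bound for $g$ in $B_{\rho/4}$. Monotonicity gives the bound outside.

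In $B_{\rho/4}$, both $\Delta T$ and $\Delta\phi$ have the form $s_1+s_2$ with $|s_1|\le C\delta(r+\delta)^{-3}$ and $|s_2|\le\rho^{-2}$. The gradient of the logarithmic potential of $s_1$ differs from $\frac z{2\pi r^2}\int s_1$ by at most
\[
C\int\frac{|\zeta|\,|s_1(\zeta)|}{|z|\,|z-\zeta|}\,d\zeta\le C\frac\delta{r^2}\log\Big(2+\frac r\delta\Big).
\]
After subtracting this potential, what remains has Laplacian $s_2$ and bounded oscillation on $\partial B_{\rho/4}$. So its gradient is $O(1/\rho)$ in $B_{\rho/8}$.
\end{proof}

\subsection{The case $\delta\le p^{-9}$}
Here Lemma \ref{est2} applies, and $g\le1$ for $r\ge\rho/8$ in $\cC$. For a large constant $K$, the function $2-(K\delta/\min\{r,\rho/4\})^{1/2}$ is a periodic supersolution of the linearized equation outside $B_{K\delta}$. It takes values in $[1,2]$ there. Hence $\sup_{B_{K\delta}}|\phi|\ge\frac12$, and so $c\ne0$.

Put $r_0=\sqrt{\delta\rho}$ and $\theta=(\delta/\rho)^{1/4}\le p^{-2}$. By \eqref{orth} and the bounds for $g$, we have $\int_\cC U\le CM/p$. Using \eqref{orth} again,
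\[
\frac pM\Big|\int_{B_{r_0}}U^p\phi\Big|\le\frac1M\int_{\cC\setminus B_{r_0}}gU\le C\Big(\frac\delta{r_0}+\frac{\delta}{p\rho^3}\Big)\le C\theta .
\]
Also $r_0^2(g+p)\le C\theta$ on $\partial B_{r_0}$, and the right side of \eqref{neck} is $O(\theta/r_0)$ there. With $\tau$ the unit tangent, the linearized Pohozaev identity reads
\[
r_0\int_{\partial B_{r_0}}\big(U_r\phi_r-U_\tau\phi_\tau+f(U)\phi\big)=2\int_{B_{r_0}}f(U)\phi .
\]
Multiplying by $p/M$ we get $ab=O(\theta)$, so $b=O(\theta)$. Next,
\[
\int_{\partial B_{r_0}}(\phi U_r-U\phi_r)=(p-1)\int_{B_{r_0}}U^p\phi .
\]
This shows that the mean of $\phi$ over $\partial B_{r_0}$ is $O(p\theta)$, which tends to $0$. By \eqref{neck}, for any $K\ge1$ the mean over $\partial B_{K\delta}$ differs from it by $O(\theta\log\frac1\theta+K^{-1/2})$. Letting $p\to\infty$ and then $K\to\infty$ gives $c=0$, a contradiction.

\subsection{The case $\delta\ge p^{-9}$: an identity on the cylinder}
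Now $M\to1$. By Lemma \ref{est1}, $T\le C\log p$ in $B_{\rho/4}$, so $U\to1$ there. We claim that $pL$ is bounded. Otherwise $(0,K/p)\in B_{\rho/4}$ for each fixed $K$ and large $p$. At this point Lemma \ref{est1} gives $|U_y|\le C/K$ and $U^{p-1}/p\le C/K^2+o(1)$. For large $K$ this means $P<0$, against \eqref{P}.

Thus $\rho=L$. Put
\[
\alpha=\frac L\pi,\qquad k=\frac2{(p-1)\alpha},\qquad d=\frac\delta\alpha .
\]
By the claim and (K3), $k\to k_0\in(0,1]$. Also $d\le C$ and $\alpha|\log d|\to0$. We dilate by $1/\alpha$ and regard all functions as defined on the cylinder $Z=(\R/2\pi\mathbb Z)\times\R$. Write
\[
U=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}e^{-\alpha v},\qquad \phi=Uh,\qquad V=\alpha U^{p-1}=\Big(\frac1k+\alpha\Big)e^{-2v/k}.
\]
The equation becomes
\begin{equation}\label{veq}
\mathcal F(\alpha,k,v):=\Delta v-V-\alpha(|\nabla v|^2-1)=0,
\end{equation}
and $h$ solves its linearization.

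By Lemma \ref{est1}, $V\le C(p^{-1}+(r+d)^{-2})$. On $x=0$, \eqref{P} reads $v_y^2>1-e^{-2v/k}$. These two facts give $v(0,y)\ge|y|-C$ for $|y|\ge1$. By monotonicity,
\[
V\le Ce^{-1.9|y|}\quad\mbox{for }|y|\ge1,\qquad \int_ZV\le C .
\]
We have $(\alpha^2-\Delta)U=\alpha VU$ and $(\alpha^2-\Delta)\phi=p\alpha V\phi$. The Green function of $\alpha^2-\Delta$ on $Z$ is $e^{-\alpha|y|}/(4\pi\alpha)$ plus a kernel that has a logarithmic singularity and decays like $e^{-|y|}$, uniformly in $\alpha$. Hence $|\nabla U|\le C\alpha/(r+d)$ for $|y|\le1$. For $|y|\ge1$ we get, together with derivatives,
\[
U=c_0e^{-\alpha|y|}+O(\alpha e^{-0.9|y|}),\qquad \phi=c_0'e^{-\alpha|y|}+O(e^{-0.9|y|}),
\]
where $c_0=\frac1{4\pi}\int_ZVU\cosh\alpha y$. Since $U\to1$ near the origin, $c_0\to1$, and therefore $\int_ZV\to4\pi$. Since $|\phi|\le1$, $c_0'$ is bounded. In terms of $v$ and $h$,
\begin{equation}\label{tails}
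\begin{aligned}
&|\nabla v|\le C/(r+d)&&\mbox{for }|y|\le1,\\
&v=|y|+c_1+O(e^{-0.8|y|}),\quad h=c_2+O(e^{-0.8|y|})&&\mbox{for }|y|\ge1 .
\end{aligned}
\end{equation}
The second line holds with derivatives up to order three, and $c_2$ is bounded.

Let $X_0$ be the affine space of functions
\[
v=\log\cosh y+{\rm const}+\tilde v,\qquad (\cosh y)^{3/4}\tilde v\in C^{2,1/2}(Z),
\]
that are even in $x$ and $y$. Consider the conformal vector field $\xi=(\sin x\cosh y,\cos x\sinh y)$, and put
\[
\sigma=\tfrac12\Div\xi=\cos x\cosh y,\qquad \chi=\xi\cdot\nabla v-\sigma ,
\]
\[
\cD(v)=\int_Z\sigma V,\qquad \cN(v)=\int_Z\chi\,(|\nabla v|^2-1).
\]
These integrals converge, because $\chi=O(e^{|y|/4})$.

\begin{lemma}\label{KW}
For all $v\in X_0$ we have $\int_Z\chi\,\mathcal F(\alpha,k,v)=(1-k)\cD(v)-\alpha\cN(v)$.
\end{lemma}

\begin{proof}
Since $V\nabla v=-\frac k2\nabla V$, we have $\int\chi V=(k-1)\cD$. It remains to show that $\int\chi\Delta v=0$. As $\xi$ is conformal and $\sigma$ is harmonic,
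\[
\chi\Delta v=\Div\big((\xi\cdot\nabla v)\nabla v-\tfrac12|\nabla v|^2\xi-\sigma\nabla v+v\nabla\sigma\big).
\]
Write $v=y+{\rm const}+\hat v$ for large $y$, and compute the flux through the circle at height $y$. The terms without $\hat v$ are multiples of $\cos x$ and contribute nothing. The quadratic terms are $O(e^{-y/2})$. The linear terms give $-e^{-y}\int\cos x\,(\hat v+\hat v_y)\,dx$. So the flux tends to $0$, and the same is true as $y\to-\infty$.
\end{proof}

We apply the lemma to our solution, and also differentiate it in the direction $h$. This gives $(1-k)\cD=\alpha\cN$ and $(1-k)\cD'h=\alpha\cN'h$. Hence
\begin{equation}\label{key}
\cD\;\cN'h=\cN\;\cD'h ,
\end{equation}
where
\[
\cD'h=-\frac2k\int_Z\sigma Vh,\qquad
\cN'h=\int_Z(|\nabla v|^2-1)\,\xi\cdot\nabla h+2\chi\,\nabla v\cdot\nabla h .
\]
We show that \eqref{key} is impossible.

\subsection{The subcase $d\to0$}
Lemma \ref{est2} applies. It gives $V\le Cd(r+d)^{-3}$ near the origin and $V\le C\min\{d,e^{-1.9|y|}\}$ elsewhere. It also gives $\int_ZV\to4\pi k_0$, so $k_0=1$. Therefore $\cD\to4\pi$ and $v(dz)-v(0)\to\log(1+r^2/8)$. By \eqref{tails}, $|\cN|\le C|\log d|$.

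By \eqref{orth}, $\int VU^2h=0$. Near the origin we have $|\sigma-1|\le Cr^2$ and $|1-U/M|\le C\alpha\log(2+r/d)$. Together with the bounds for $V$, this gives
\[
|\cD'h|+|b|\le C(\alpha+d^{1/3}).
\]
So the right side of \eqref{key} tends to $0$.

By \eqref{neck},
\[
|\nabla h|\le C\Big(\frac{\alpha+d^{1/3}}r+\frac{d^{1/2}}{r^{3/2}}+1\Big)\qquad\mbox{for }d\le r\le\frac\pi8 .
\]
Away from the origin $h$ converges in $C^1_{loc}$ to a bounded harmonic function on $Z\setminus\{0\}$, that is, to a constant. With \eqref{tails}, these two facts show that the oscillation of $h$ on $Z\setminus B_{Kd}$ is $O(K^{-1/2})+o(1)$. Since $\sup|\phi|=1$, it follows that $c\ne0$.

The integrand of $\cN'h$ is $O(|\nabla h|/r)$ for $|y|\le1$, and it is $O(e^{-|y|/2})$ for $|y|\geq 1$. So the contribution of $Z\setminus B_{Kd}$ to $\cN'h$ is also $O(K^{-1/2})+o(1)$. In the rescaled variable put $s=2r^2/(8+r^2)$. Then $z\cdot\nabla v\to s$ and $h\to c(1-s)$. We conclude that
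\[
\cN'h\to-2\pi c\int_0^2\big(s^2+2s(s-1)\big)\,ds=-8\pi c\ne0 .
\]
This contradicts \eqref{key}.

\subsection{The subcase $d\ge c>0$}
Now $v$ converges to a solution of $\Delta v=k_0^{-1}e^{-2v/k_0}$ on $Z$. By \eqref{tails}, $h$ converges to a nonzero bounded solution of the linearized equation.

For the limit put $W=e^{v/k_0}$ and $\zeta=x+iy$. The function $W_{\zeta\zeta}/W$ is holomorphic, and it tends to $-1/(4k_0^2)$ as $|y|\to\infty$. So it is constant. This means that $W_{xy}=0$ and $W_{yy}-W_{xx}=W/k_0^2$. Using evenness, monotonicity and the equation, we find
\[
W=A\cosh(y/k_0)-B\cos(x/k_0),\qquad B\ge0,\quad A=\sqrt{1+B^2}.
\]
If $B>0$, periodicity and monotonicity on $(0,\pi)$ force $k_0=1$. Suppose $B=0$ and $k_0<1$. We have $\cQ(U\psi)=\int U^2(|\nabla\psi|^2-\frac2kV\psi^2)$, and the limit of this form is negative definite on the span of $\sech(y/k_0)$ and $\sech(y/k_0)\cos x$. This contradicts index one. So $k_0=1$ in both cases, and $v$ converges in $X_0$ to
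\[
v_B=\log(A\cosh y-B\cos x).
\]
The metric $e^{-2v_B}|dz|^2$ makes $Z$ a round unit sphere with two points removed. Bounded solutions of the linearized equation are its first spherical harmonics. Those that are even in $x$ and $y$ are the multiples of $\partial_Bv_B$.

\begin{lemma}\label{melnikov}
For $(\alpha,k)=(0,1)$ we have $\cD(v_B)=4\pi B/A$. The ratio $\cN(v_B)/\cD(v_B)$ is a smooth function of $B^2\in[0,\infty)$, and its derivative with respect to $B^2$ is positive.
\end{lemma}

\begin{proof}
We have $v_B=|y|+\log\frac A2-\frac{2B}Ae^{-|y|}\cos x+O(e^{-2|y|})$. Green's formula then gives $\cD=\int\sigma\Delta v_B=4\pi B/A$. With $W=e^{v_B}$, a direct computation gives
\[
\chi=\frac BA-\frac{\cos x}{AW},\qquad |\nabla v_B|^2-1=\frac{2B\cos x}W-\frac1{W^2}.
\]
Also $\int\chi W^{-2}=0$, by the first line of the proof of Lemma \ref{KW}. Hence
\[
\frac{\cN}{\cD}=\frac1{2\pi}\int_Z\Big(\frac{B\cos x}W-\frac{\cos^2x}{W^2}\Big).
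\]
Put $s=A\sinh y$, $m=\sqrt{1+s^2}$ and $\tau=A\cosh y/m=\sqrt{1+B^2/m^2}$. The means of $1/W$ and $1/W^2$ over $x$ are $1/m$ and $\tau/m^2$. We write $B\cos x=\tau m-W$, and use $B^2=m^2(\tau^2-1)$ and $dy=ds/(\tau m)$. This gives
\[
\frac{\cN}{\cD}=\int_\R\Big[\frac1m\Big(1-\frac1\tau\Big)-\frac1{m^3}\Big(1-\frac1{\tau(\tau+1)}\Big)\Big]ds .
\]
For fixed $s$, $\tau$ has positive derivative with respect to $B^2$. The derivative of the integrand with respect to $\tau$ is
\[
\frac1{m\tau^2}\Big(1-\frac{2\tau+1}{m^2(\tau+1)^2}\Big)\ge\frac1{4m\tau^2}>0 .\qedhere
\]
\end{proof}

If $B>0$, we pass to the limit in \eqref{key} and get $\frac d{dB}(\cN/\cD)=0$. This contradicts Lemma \ref{melnikov}.

Let $B=0$. The map $\mathcal F$ is smooth from a neighbourhood of $(0,1,v_0)$ in $\R^2\times X_0$ to the even functions in $(\cosh y)^{-3/4}C^{0,1/2}(Z)$. Its derivative in $v$ at this point is $\Delta+2\sech^2y$. Expansion in $\cos nx$ shows that the kernel of this operator is spanned by $e=\sech y\cos x$, and that its range is the orthogonal complement of $e$. By the implicit function theorem there is a locally unique smooth family $v(\alpha,k,t)$ with
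\[
\int_Z(v-v_0)\,e=t,\qquad \mathcal F(\alpha,k,v)\in\R e .
\]
Our solution belongs to this family. It has $t\ne0$, because $v_x>0$ for $0<x<\pi$. By uniqueness in the linearized problem, $h$ is a nonzero multiple of $\partial_tv$.

The shift $x\mapsto x+\pi$ changes the signs of $t$, $\xi$ and $\sigma$. So along the family $\cN$ and $\cD$ are odd in $t$. For $(\alpha,k)=(0,1)$ the family consists of the $v_B$ with $|B|$ small, and $t$ is an odd function of $B$ with $t'(0)\ne0$. By Lemma \ref{melnikov}, $\partial_t\cD\ne0$ at $(0,1,0)$. So $\cN/\cD$ is smooth near this point and even in $t$, and by the same lemma $\partial_t^2(\cN/\cD)\ne0$ there. It follows that $\partial_t(\cN/\cD)\ne0$ at all nearby points with $t\ne0$. This contradicts \eqref{key} and completes the proof of Proposition \ref{nondeg}.

\section{Proof of Theorems \ref{teo1} and \ref{teo3}}\label{sec6}
For $L>L_*$ consider the quotient
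\[
\|u\|_{H^1(\Sigma)}^2/\|u\|_{L^{p+1}(\Sigma)}^2 .
\]
By monotone rearrangement in $x$ and symmetric rearrangement in $y$, it has a positive minimizer that is nonincreasing in $x$ and in $|y|$. A multiple of this minimizer, extended by reflection, solves \eqref{eq} and has index one. It is not $w_0$, because $w_0$ has the two negative directions $\phi_1$ and $\phi_1\cos(\pi x/L)$. So it is a Dancer solution.

Limits of minimizers are minimizers. If the monotone minimizer is unique for each $L$, Lemma \ref{comp}(c) therefore gives $(B)$. This proves Remark \ref{rem1}.

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $p\ge p_0$, and start from one of these minimizers. By Propositions \ref{nondeg} and \ref{curve}, it can be continued in $L$ through nondegenerate Dancer solutions of index one. Consider a maximal interval of continuation. Suppose it has an end point in $(L_*,\infty)$. Lemma \ref{comp}(c) gives a limiting Dancer solution there, and this has index one. It is nondegenerate by Proposition \ref{nondeg}, so the family extends, a contradiction. Hence the interval is $(L_*,\infty)$. By Lemma \ref{comp}(c), $U_L\to w_0$ as $L\downarrow L_*$.

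Thus $(B)$ holds, and Theorem \ref{teo2} gives (ii). A Dancer solution of half-period $L$ has least period $2L$ and a maximum at the origin, so by (ii) it equals $U_L$. The rest of (i) follows from Proposition \ref{curve} and Lemma \ref{prop1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
The solutions $u_\ve$ are uniformly bounded \cite{lnt}. By the maximum principle and gradient estimates,
\[
u_\ve+\ve|\nabla u_\ve|\le C\exp\big(-\dist(\cdot,\partial\Omega)/2\ve\big).
\]
So each profile is $0$ or an element of $\cS$ that is even in $y$.

Near $\Gamma$ we use the coordinates $(x,y)\mapsto\gamma(\ve x)+\ve y\,n(\ve x)$, for $0\le y\le t_0/\ve$ with $t_0$ small and fixed. Let $\kappa$ be the curvature of $\Gamma$ and put $J=1-\ve y\kappa(\ve x)$. The equation becomes $(u_x/J)_x+(Ju_y)_y+Jf(u)=0$. Define
\[
\cH_\ve(x)=2\int_0^{t_0/\ve}\Big(\frac J2u_y^2-\frac1{2J}u_x^2-JF(u)\Big)dy .
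\]
Using the equation and the Neumann condition, we find
\[
\cH_\ve'(x)=2\int_0^{t_0/\ve}J_x\Big(\frac12u_y^2+\frac1{2J^2}u_x^2-F(u)\Big)dy+O(e^{-t_0/\ve}).
\]
Since $J_x=-\ve^2y\kappa'(\ve x)$, this is $O(\ve^2)$. The variable $x$ runs over a circle of length $O(1/\ve)$, so $\cH_\ve$ has oscillation $O(\ve)$. Along a subsequence it converges uniformly to a constant. By the exponential decay, this constant is the Hamiltonian of every profile on $\Gamma$. Theorem \ref{teo2} gives (a) if the constant is $\cH_*$, (b) if it lies in $(0,\cH_*)$, and (c) if it is $0$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{ground}}
We follow the scaling argument of \cite[Section 3]{wy}.

First we show that $\mu(r)=-w'(r)/(rw(r))$ is nonincreasing. This function is smooth, even and positive, and it tends to $0$ at infinity. It satisfies $r\mu'=r^2\mu^2-2\mu-1+w^{p-1}$, and hence
\[
r\mu''+3\mu'=2r^2\mu\mu'+r\mu\big(2\mu-(p-1)w^{p-1}\big).
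\]
So at each critical point $r\ge0$, $\mu''$ has the sign of $2\mu-(p-1)w^{p-1}$. If $\mu$ were not nonincreasing, there would be a local minimum $r_1\ge0$ and a local maximum $r_2>r_1$ with $\mu(r_1)<\mu(r_2)$. But then
\[
2\mu(r_1)\ge(p-1)w(r_1)^{p-1}>(p-1)w(r_2)^{p-1}\ge2\mu(r_2),
\]
a contradiction.

For $\lambda\ge1$ let $w_\lambda(r)=\lambda^{1/(p-1)}w(\sqrt\lambda\,r)$, so that $\Delta w_\lambda=\lambda w_\lambda-w_\lambda^p$. Let $\nu=-w_\lambda'/w_\lambda$. Then $\nu(\infty)=\sqrt\lambda$, and $\nu'\le\nu/r$ by what we have just shown. Define
\[
\mathcal K_\lambda=\{(a,s):\ 0\le a\le w_\lambda(0),\ 0\le s\le\nu(w_\lambda^{-1}(a))\}.
\]
Let $\mathcal K$ be the closure of the range of $(u,|\nabla u|/u)$. It is compact by (K1).

Points of $\mathcal K$ with $a=0$ have $s\le1$. Indeed, if $u(z_j)\to0$, then $u(\cdot+z_j)/u(z_j)$ subconverges to a positive solution of $\Delta v=v$. Such a solution is a positive superposition of the functions $e^{z\cdot e}$ with $|e|=1$.

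We have $\mathcal K\subset\mathcal K_\lambda$ for large $\lambda$. Take the least $\lambda\ge1$ with this property. If $\lambda>1$, then $\mathcal K$ meets the graph $s=\nu(w_\lambda^{-1}(a))$, and it does so at some $a>0$. Replacing $u$ by a limit of translates, we may assume that the contact is attained at $z=0$. So it suffices to prove the following: if $\mathcal K\subset\mathcal K_\lambda$ with contact at $z=0$, then $\lambda=1$ and $u$ is a translate of $w$.

The function $\varrho=w_\lambda^{-1}(u)$ is $1$-Lipschitz. If $\varrho(0)=0$, then $u\ge w_\lambda$ with equality at $0$. Also $\Delta(u-w_\lambda)\le u-w_\lambda$. So $u=w_\lambda$ by the strong maximum principle, and $\lambda=1$.

If $\varrho(0)>0$, put $D=|\nabla\varrho|^2-1$. Then $D\le0$ and $D(0)=0$. With all radial functions evaluated at $\varrho$, the equation reads
\[
\Delta\varrho=\frac1\varrho+\frac{\lambda-1}\nu-\frac{w_\lambda''}{w_\lambda'}\,D .
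\]
Since $D^2\varrho\,\nabla\varrho=\frac12\nabla D$, we have $|D^2\varrho|^2=(\Delta\varrho)^2+O(|\nabla D|)$ near $0$. Bochner's formula gives
\[
\frac12\Delta D=\frac{\lambda-1}{\nu^2}\Big(\frac{2\nu}\varrho-\nu'+\lambda-1\Big)+O(|D|+|\nabla D|).
\]
The expression in parentheses is positive. By the strong maximum principle $D\equiv0$ near $0$, and therefore $\lambda=1$. Then $D^2\varrho\,\nabla\varrho=0$ and $\Delta\varrho=1/\varrho$, so $D^2(\varrho^2/2)$ is the identity matrix. Hence $\varrho=|z-z_0|$ near $0$ for some $z_0$, and $u=w(|z-z_0|)$ by analyticity. \qed

\begin{thebibliography}{99}
\bibitem{ab} G. Allain and A. Beaulieu, Singly periodic solutions of a semilinear equation, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1277--1297.

\bibitem{acw} W. Ao, H. Chan and J. Wei, Boundary concentrations on segments, arXiv preprint, 2015.

\bibitem{cl} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, {\em Duke Math. J.} 63 (1991), 615--622.

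\bibitem{d} E.N. Dancer, New solutions of equations on $\R^n$, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 30 (2001), 535--563.

\bibitem{dgip} F. De Marchis, M. Grossi, I. Ianni and F. Pacella, Morse index and uniqueness of positive solutions of the Lane--Emden problem in planar domains, {\em J. Math. Pures Appl.} 128 (2019), 339--378.

\bibitem{dkpw} M. del Pino, M. Kowalczyk, F. Pacard and J. Wei, The Toda system and multiple-end solutions of autonomous planar elliptic problems, {\em Adv. Math.} 224 (2010), 1462--1516.

\bibitem{del} J. Dolbeault, M.J. Esteban and M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, {\em Invent. Math.} 206 (2016), 397--440.

\bibitem{gm} J.A. G\'alvez and P. Mira, Uniqueness of immersed spheres in three-manifolds, {\em J. Differential Geom.} 116 (2020), 459--480.

\bibitem{gnn} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, {\em Adv. Math. Suppl. Stud.} 7A (1981), 369--402.

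\bibitem{gui} C. Gui, Hamiltonian identities for elliptic partial differential equations, {\em J. Funct. Anal.} 254 (2008), 904--933.

\bibitem{gmx} C. Gui, A. Malchiodi and H. Xu, Axial symmetry of some steady state solutions to nonlinear Schr\"odinger equations, {\em Proc. Amer. Math. Soc.} 139 (2011), 1023--1032.

\bibitem{jlx} T. Jin, Y. Liao and J. Xiong, Classification and asymptotics for the boundary Yamabe equation with an isolated singularity, arXiv:2611.07636.

\bibitem{kks} N. Korevaar, R. Kusner and B. Solomon, The structure of complete embedded surfaces with constant mean curvature, {\em J. Differential Geom.} 30 (1989), 465--503.

\bibitem{k} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, {\em Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{lin} C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$, {\em Manuscripta Math.} 84 (1994), 13--19.

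\bibitem{lnt} C.-S. Lin, W.-M. Ni and I. Takagi, Large amplitude stationary solutions to a chemotaxis system, {\em J. Differential Equations} 72 (1988), 1--27.

\bibitem{ma} A. Malchiodi, Some new entire solutions of semilinear elliptic equations on $\R^n$, {\em Adv. Math.} 221 (2009), 1843--1909.

\bibitem{mm} A. Malchiodi and M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem, {\em Comm. Pure Appl. Math.} 55 (2002), 1507--1568.

\bibitem{nt1} W.-M. Ni and I. Takagi, On the shape of least-energy solutions to a semilinear Neumann problem, {\em Comm. Pure Appl. Math.} 44 (1991), 819--851.

\bibitem{nt2} W.-M. Ni and I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, {\em Duke Math. J.} 70 (1993), 247--281.

\bibitem{pqs} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\em Duke Math. J.} 139 (2007), 555--579.

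\bibitem{pv} P. Pol\'a\v{c}ik and D. Valdebenito, Existence of partially localized quasiperiodic solutions of homogeneous elliptic equations on $\R^{N+1}$, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 21 (2020), 771--800.

\bibitem{wy} J. Wei and W. Yang, Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction, arXiv:2612.16302.
\end{thebibliography}
\end{document}
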